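\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Biharmonic PNMC submanifolds in spheres]
{A structure theorem for biharmonic submanifolds with parallel normalized mean curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture that biharmonic submanifolds of spheres have constant mean curvature, for submanifolds with parallel normalized mean curvature vector field, in arbitrary dimension and codimension. We prove that the level sets of the mean curvature of any counterexample must locally have an irreducible factor which is an isoparametric hypersurface or an orbit of an $s$-representation, of rank at least two. In particular, the conjecture holds for all such submanifolds which are holonomic or multi-rotational, and for those with flat normal bundle and no three collinear principal normals. The results are local and put no bound on the number of principal curvatures.
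\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds is \emph{biharmonic} if it is critical for the functional $\frac12\int|\tau(\phi)|^2$, where $\tau(\phi)$ is its tension field (see \cite{Jiang}). A submanifold is biharmonic if its inclusion is. Minimal submanifolds are biharmonic, and Chen's conjecture predicts that there are no others in Euclidean space. Spheres do contain others, for example the minimal submanifolds of $\s^{n-1}(1/\sqrt2)\subset\s^n$. Balmu\c s, Montaldo and Oniciuc \cite{BMO1} classified the biharmonic hypersurfaces of spheres with at most two principal curvatures, and were led to the

\smallskip
\noindent\textbf{BMO Conjecture:} \emph{The mean curvature $|H|$ of a biharmonic submanifold of $\s^n$ is constant.}
\smallskip

For hypersurfaces the conjecture has been proved by elimination in low dimensions (see \cite{FHZ} and the references there). Fu, Hong and Yang \cite{FHY1} recently bounded the mean curvature of a possible counterexample in every dimension. The case of surfaces with flat normal bundle in $\s^4$ is settled in \cite{AMOS}.

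In higher codimension, the natural counterparts of hypersurfaces are the submanifolds with \emph{parallel normalized mean curvature vector field} (PNMC): $H$ has no zeros and $H/|H|$ is parallel in the normal bundle. In spheres they were studied in \cite{BMO2}, where the biharmonic ones with at most two principal curvatures are classified. In Euclidean and hyperbolic spaces no PNMC submanifold is biharmonic \cite{FHY2}. The proof of this fact extends the arguments of \cite{Abraham, FHY1} for hypersurfaces, and relies on the growth of $|H|$ along its gradient lines. In a sphere the equations force no such growth.

This paper treats PNMC submanifolds of spheres with any number of principal curvatures. Our main result, Theorem \ref{th:main}, confines the possible counterexamples to those whose level sets of $|H|$ contain, as an irreducible factor, an isoparametric hypersurface with at least three principal curvatures or an orbit of an $s$-representation of rank at least two. We have not been able to exclude this remaining family, so the conjecture is not settled here, even for PNMC submanifolds. It does follow for several large classes (Corollary \ref{cor:classes}). The closest earlier results we know concern Euclidean hypersurfaces: the holonomic ones \cite{BSV} and those of cohomogeneity one \cite{MOR}.

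The paper is organized as follows. The preliminary section collects the biharmonic equations, the isoparametric rank theorem and some facts on derivations.

In the third section we recall from \cite{FHZ, FHY2} the differential system along the gradient lines of $|H|$. We then prove that the level sets of $|H|$ carry parallel normal fields whose shape operators have constant eigenvalues (Proposition \ref{prop:iso}).

The fourth section contains the main step. We show that a certain overdetermined system, with arbitrarily many unknowns, only has solutions of constant mean curvature (Theorem \ref{th:ode}). Instead of eliminating the unknowns, we complexify the system and degenerate it at a pole of the mean curvature, until a self-similar solution is reached. The exponent of the mean curvature is kept under control throughout, and it turns out to be impossible.

In the fifth section we deduce the geometric results and state the problem which remains.

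\section{Preliminaries}

All manifolds are smooth and connected.

\subsection{Biharmonic PNMC submanifolds}

Let $M^m\subset\s^n\subset\R^{n+1}$ be a PNMC submanifold. Put
$$
h=m|H|,\qquad \eta=H/|H|,\qquad A=A_\eta,
$$
and write the second fundamental form of $M$ in $\s^n$ as $B=\langle A\cdot,\cdot\rangle\eta+B^0$. Then $\trace A=h$ and $\trace B^0=0$. Since $\eta$ is parallel, $A$ is a Codazzi tensor and commutes with all the shape operators. The biharmonic equation takes the following form.

\begin{proposition}\cite{BMO2}.
A PNMC submanifold $M^m\subset\s^n$ is biharmonic if and only if
\begin{equation}\label{eq:bih}
\operatorname{div}\grad h=(|A|^2-m)h,\quad
\trace B^0(A\cdot,\cdot)=0,\quad
A(\grad h)=-\frac h2\grad h.
\end{equation}
\end{proposition}

\subsection{Parallel isoparametric normal fields}

A parallel normal field on a Euclidean submanifold is called \emph{isoparametric} if its shape operator has constant eigenvalues. The \emph{rank} of the submanifold is the maximal number of linearly independent local parallel normal fields. An \emph{$s$-representation} is the isotropy representation of a semisimple Riemannian symmetric space.

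\begin{theorem}[Isoparametric rank theorem]\label{th:rank}\cite{BCO}, \cite[Theorem 3.9]{CLO}.
Let $L$ be a full and locally irreducible submanifold of a Euclidean space, contained in a sphere. Suppose that $L$ has a parallel isoparametric normal field whose shape operator is not a multiple of the identity. Then $L$ has constant principal curvatures and rank at least two. It is an open part of an isoparametric hypersurface of a sphere or of an orbit of an $s$-representation.
\end{theorem}

\subsection{Derivations of graded algebras}

We use three classical facts.

\begin{theorem}\label{th:alg}\cite{Samuel, Sei1, Sei2}.
Let $\cA$ be a finitely generated $\C$-algebra and $\delta$ a $\C$-linear derivation of $\cA$.
\begin{itemize}
\item[a)] If $\cA$ is a domain, then the group of units of $\cA$, modulo $\C^*$, is finitely generated.
\item[b)] If $\cA$ is a domain, then $\delta$ preserves the normalization of $\cA$.
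\item[c)] The minimal primes over a $\delta$-stable ideal are $\delta$-stable.
\end{itemize}
\end{theorem}

By a \emph{graded differential domain} we mean a finitely generated $\C$-domain $\cA$, graded by non-negative rational numbers, with $\cA_0=\C$, and endowed with a derivation $\delta$ of degree one. A non-zero homogeneous element $Z$ of positive degree is a \emph{Darboux element} if $\delta Z=zZ$ for some $z\in\cA_1$. We call $z$ its \emph{cofactor}.

\begin{lemma}\label{lem:cut}
Let $\cA$ be a graded differential domain, $Z$ a Darboux element and $f\neq0$ a homogeneous element. Then there exist a graded differential domain $\bar\cA$, finite over $\cA$, and a rational number $c\geq0$, such that $Z^c$ and $f_1=f/Z^c$ belong to $\bar\cA$ and one of the following holds:
\begin{itemize}
\item[a)] $f_1$ is a non-zero constant;
\item[b)] $\deg f_1>0$, and $f_1\notin\mathfrak p$ for some homogeneous $\delta$-stable prime $\mathfrak p\subset\bar\cA$ of height one containing $Z$.
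\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be the minimum of $\operatorname{ord}_{\mathfrak q}f/\operatorname{ord}_{\mathfrak q}Z$ over the height one primes $\mathfrak q\ni Z$ of the normalization of $\cA$, and let $N$ be a denominator of $c$. The algebra $\cA[T]/(T^N-Z)$ is graded and free over $\cA$, and $\delta$ extends to it by $\delta T=zT/N$. Let $\bar\cA$ be the normalization of its quotient by a minimal prime. By Theorem \ref{th:alg}, this is a graded differential domain containing $\cA$.

By the choice of $c$, the element $f_1$ has non-negative order at all height one primes of $\bar\cA$, so it lies in $\bar\cA$. It has order zero at some minimal prime $\mathfrak p$ over $(Z)$. This prime is homogeneous, and it is $\delta$-stable because $(Z)$ is. If $\deg f_1=0$, then $f_1\in\C$.
\end{proof}

\section{The level sets of the mean curvature of biharmonic PNMC submanifolds}\label{sec:level}

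Throughout this section $M^m\subset\s^n$ is a biharmonic PNMC submanifold. We work on a small open set on which $\grad h\neq0$ and the eigenvalues of $A$ have constant multiplicities. By \eqref{eq:bih}, $e_1=\grad h/|\grad h|$ is an eigenvector of $A$ with eigenvalue $\lambda_1=-h/2$. In particular $m\geq2$.

We first recall the reduction of \cite{FHY2}, which does not depend on the sign of the ambient curvature. A multiple eigenvalue of a Codazzi tensor is constant along its eigenspace, so $\lambda_1$ is simple. For $X\perp e_1$ the Codazzi equation gives
$$
\langle(\lambda_1-A)\nabla_{e_1}e_1,X\rangle=X(\lambda_1)=0,\qquad
(\nabla_{e_1}A)X=(\lambda_1-A)\nabla_Xe_1 .
$$
By the first relation, the integral curves of $e_1$ are geodesics. Thus $h$ is a function of the signed distance $t$ from one of its level sets, which we denote by $L$. By the second, the symmetric operator $X\mapsto\nabla_Xe_1$ commutes with $A$, and hence so does $\nabla_{e_1}A$. Therefore the eigenspaces of $A$ are parallel along $e_1$, and $X\mapsto\nabla_Xe_1$ is a scalar on each of them.

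For $p\in L$, let $\gamma=\gamma_p(t)$ be the integral curve of $e_1$ through $p$. Complete $e_1$ to an orthonormal frame, parallel along $\gamma$, such that
$$
Ae_i=\lambda_ie_i,\qquad \nabla_{e_i}e_1=\omega_ie_i,\qquad i=2,\dots,m.
$$
Sums over $i$ or $j$ will run from $2$ to $m$. As $A$ commutes with all shape operators, $B$ vanishes on pairs of vectors from different eigenspaces of $A$. In particular $B(e_1,e_i)=0$, so $e_2,\dots,e_m$ are constant vectors of $\R^{n+1}$ along $\gamma$. Put $B_k=B^0(e_k,e_k)$, and let a prime denote the ordinary derivative with respect to $t$. The Gauss and Weingarten formulas and the Gauss and Codazzi equations give
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\gamma''=-\gamma+\lambda_1\eta+B_1,\qquad \eta'=-\lambda_1\gamma',\\
&\lambda_i'=(\lambda_1-\lambda_i)\omega_i,\qquad
B_i'=\omega_i(B_1-B_i)-\langle B_1,B_i\rangle\gamma',\\
&\omega_i'=-\omega_i^2-1-\lambda_1\lambda_i-\langle B_1,B_i\rangle .
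\end{aligned}
\right.
\end{equation}
Since $\sum\lambda_i=-3\lambda_1$ and $\sum B_i=-B_1$, this is a polynomial system. Its solutions are therefore real analytic in $t$.

Define $x_i$ by $x_i'=\omega_ix_i$, $x_i(0)=1$, and set
$$
\Omega=\sum\omega_i,\qquad \mu_i=\lambda_i+\frac h2,\qquad
\sigma=\sum\lambda_i^2+\frac34h^2=|A|^2+\frac{h^2}2 .
$$

\begin{lemma}
The vectors $v_i=x_i(\gamma+\omega_i\gamma'-\lambda_i\eta-B_i)$ do not depend on $t$. They satisfy $\langle v_i,\gamma\rangle=x_i$ and $\langle v_i,\eta\rangle=-\lambda_ix_i$. Moreover,
\begin{align}
\sum\frac{v_i}{x_i}&=\gamma''+\Omega\gamma'+m\gamma-h\eta,\label{eq:V1}\\
\sum\frac{\mu_iv_i}{x_i}&=\frac{m+2}2\,h\gamma-\frac32h'\gamma'-\sigma\eta,\label{eq:V2}\\
h''+\Omega h'&=\Big(\sigma-\frac{h^2}2-m\Big)h.\label{eq:V3}
\end{align}
\end{lemma}

\begin{proof}
Both $v_i'=0$ and \eqref{eq:V1} follow by substitution from \eqref{eq:system}. For \eqref{eq:V2} we use
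$$
\sum\mu_i=\frac{m+2}2h,\qquad \sum\mu_i\omega_i=-\sum\lambda_i'=-\frac32h',\qquad
\sum\mu_i\lambda_i=\sigma,
$$
together with $\sum\mu_iB_i=\sum\lambda_iB_i+\lambda_1B_1=0$, which is the second equation of \eqref{eq:bih}. Equation \eqref{eq:V3} is the first equation of \eqref{eq:bih}.
\end{proof}

Let $\xi_t(p)=\gamma_p(t)$ and $\eta_t(p)=\eta(\gamma_p(t))$. These vectors are orthogonal to $e_2,\dots,e_m$, and
$$
d\xi_t(e_i)=x_i(t)e_i,\qquad d\eta_t(e_i)=-\lambda_i(t)x_i(t)e_i .
$$
Hence $\xi_t$ and $\eta_t$ are parallel normal fields of $L$ in $\R^{n+1}$. The functions $x_i$ may a priori depend on $p$. We now show that they do not.

\begin{proposition}\label{prop:iso}
All the fields $\xi_t$ are isoparametric. For all but countably many $t$, and at every $p\in L$, the vectors $e_i$ and $e_j$ lie in the same eigenspace of the shape operator of $\xi_t$ if and only if the functions $x_i$ and $x_j$ coincide.
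\end{proposition}

\begin{proof}
Fix $p_0\in L$ and write $\gamma$, $\eta$ for the curves $\xi_t(p_0)$, $\eta_t(p_0)$. Let $\mathcal V$ be the complex span of the coordinate functions of $\gamma$, and let $\mathcal W$ be the Wronskian of a basis of $\mathcal V$. Denote by $\mathcal O$ the $\C$-algebra generated by the components of the solution of \eqref{eq:system} at $p_0$, including those of $\gamma'$, and by $1/(hh'\mathcal W)$. It is a finitely generated domain of meromorphic functions of $t$, closed under differentiation.

Let $p\in L$. Parallel normal fields have constant inner products, so an orthogonal transformation carries $\xi_t(p)$, $\eta_t(p)$ to $\gamma(t)$, $\eta(t)$ for all $t$. Apply it to the vectors $v_i$ at $p$. Then \eqref{eq:V1}--\eqref{eq:V3} hold with the fixed $\gamma$, $\eta$, $h$, and with the quantities $v_i$, $x_i$, $\lambda_i$, $\Omega$, $\sigma$ belonging to $p$. In particular $x_i\in\mathcal V$. We claim that each $x_i$ is a unit of $\mathcal O$.

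If not, some homomorphism $\varphi:\mathcal O\to\C$ annihilates one of the $x_i$. The Taylor map
$$
\mathcal O\to\C[[\tau]],\qquad f\mapsto\sum_{k\geq0}\varphi(f^{(k)})\frac{\tau^k}{k!},
$$
is a homomorphism which commutes with differentiation. It is injective on $\mathcal V$, because $\varphi(\mathcal W)\neq0$. We may thus read \eqref{eq:V1}--\eqref{eq:V3} as identities of Laurent series in $\tau$, the inner product being extended bilinearly. The series $\gamma$, $\eta$, $h$ are regular, $h(0)h'(0)\neq0$, and the set $I=\{i:x_i(0)=0\}$ is not empty. We have $\Omega=w/\tau+O(1)$, where $w=\sum_{i\in I}\operatorname{ord}x_i\geq|I|$. By \eqref{eq:V3}, $\sigma$ has a pole of order exactly one.

Let $E$ be the real span of the $v_i$, $i\in I$, and put $u=\gamma'(0)$. Equation \eqref{eq:V1} becomes
\begin{equation}\label{eq:res}
\sum_{i\in I}\frac{v_i}{x_i}=\frac w\tau\,u+O(1).
\end{equation}
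Hence $u\in E\otimes\C$, and the orthogonal projection of $\gamma$ on $E\otimes\C$ is $\tau u+O(\tau^2)$. Pairing \eqref{eq:res} with this projection gives $|I|=w\langle u,u\rangle=w$. So all the zeros are simple, and
$$
\sum_{i\in I}\frac{v_i}{\langle v_i,u\rangle}=|I|\,u .
$$
As in the classical argument for critical points of products of real linear forms (see \cite{Var}), we pair the imaginary part of this equation with $\operatorname{Im}u$:
$$
-\sum_{i\in I}\frac{\langle v_i,\operatorname{Im}u\rangle^2}{|\langle v_i,u\rangle|^2}=|I|\,|\operatorname{Im}u|^2 .
$$
Thus $u$ is real. The coefficient of $\tau^{-2}$ in \eqref{eq:V2} now gives
$$
\sum_{i\in I}\frac{\langle v_i,\eta(0)\rangle}{\langle v_i,u\rangle^2}\,v_i=0 .
$$
Pairing with $\overline{\eta(0)}$, we obtain $\langle v_i,\eta(0)\rangle=0$ for all $i\in I$. Then every $\lambda_i=-\langle v_i,\eta\rangle/x_i$ is regular, and so is $\sigma$. This contradiction proves the claim.

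By Theorem \ref{th:alg} a) and the normalization of $x_i$ at $t=0$, all the functions $x_i$, for all $p\in L$, belong to one countable set. For fixed $t$, the eigenvalues of $d\xi_t$ are continuous on $L$ and take countably many values, so they are constant. Finally, distinct members of a countable set of analytic functions take distinct values at all but countably many $t$.
\end{proof}

\section{An overdetermined system whose solutions have constant mean curvature}

Let $m_1,\dots,m_r$ be positive integers with sum $m-1$. In this section the indices $a$, $b$ run from $1$ to $r$. Given real analytic functions $q_a$, $\omega_a$, $\lambda_a$ on an interval, we put
$$
h=\frac23\sum m_a\lambda_a,\qquad \Omega=\sum m_a\omega_a,\qquad
\sigma=\sum m_a\lambda_a^2+\frac34h^2 .
$$

\begin{theorem}\label{th:ode}
Suppose that, for all $a$,
\begin{align}
&q_a'=-2\omega_aq_a,\qquad \lambda_a'=-\Big(\lambda_a+\frac h2\Big)\omega_a,\label{eq:o1}\\
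&\omega_a'=-\omega_a^2-\Omega\omega_a+q_a-h\lambda_a-m,\label{eq:o2}\\
&(\sigma-q_a)\lambda_a=\frac12q_ah+\frac32\omega_ah'-\frac{m+2}2h,\label{eq:o3}\\
&h''+\Omega h'=\Big(\sigma-\frac{h^2}2-m\Big)h.\label{eq:o4}
\end{align}
Then $h$ is constant.
\end{theorem}

\begin{proof}
Assume that $h$ is not constant.

\smallskip
\emph{Step 1: a graded algebra.}
Put $\kappa_a=h\lambda_a$ and $\psi_a=h'\lambda_a-\frac12h^2\omega_a$. Then $h^2=\frac23\sum m_a\kappa_a$, and \eqref{eq:o1}--\eqref{eq:o4} give
\begin{equation}\label{eq:kappa}
\kappa_a'=\psi_a-\omega_a\kappa_a,\qquad
\psi_a'=-(\omega_a+\Omega)\psi_a+(q_a-m)\kappa_a-h^2 .
\end{equation}
Let $K$ be the field generated over $\C$ by the $q_a$, $\omega_a$, $\lambda_a$. Grade $K[\eps]$ by the powers of the indeterminate $\eps$, and set $\delta=\eps\,d/dt$. By \eqref{eq:o1}, \eqref{eq:o2} and \eqref{eq:kappa},
$$
\cR_0=\C[\eps,\ \eps\omega_a,\ \eps^2q_a,\ \eps^2\kappa_a,\ \eps^3\psi_a]
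$$
is a graded differential domain.

Both $h$ and $h'=-\frac23\sum m_a(\lambda_a+\frac h2)\omega_a$ are linear in the non-zero vector $(\lambda_1,\dots,\lambda_r)$. So \eqref{eq:o3} exhibits $\eps^2\sigma$ as an eigenvalue of a matrix with entries in $\cR_0$. As $\sigma=h^{-2}\sum m_a\kappa_a^2+\frac34h^2$, it follows that $\eps^2\sigma$ lies in the normalization $\cR_1$ of $\cR_0$, which is $\delta$-stable. The squares of $\eps h$ and $\eps^2h'$ belong to $\cR_0$, since
$$
hh'=\frac13\sum m_a\kappa_a',\qquad
(h')^2=-\frac13\sum m_a\omega_a\big(2\psi_a+h^2\omega_a+hh'\big).
$$
By \eqref{eq:o4}, $\cR=\cR_1[\eps h,\eps^2h']$ is therefore a graded differential domain, finite over $\cR_0$.

We shall keep track of the \emph{linear} differential equations satisfied by $h$. Put
$$
d_a=\sigma-q_a,\qquad R_a[y]=\frac12q_ay+\frac32\omega_ay'-\frac{m+2}2y,
$$
so that \eqref{eq:o3} reads $d_a\lambda_a=R_a[h]$. Then $y=h$ solves
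\begin{align}
&y''+\Omega y'=\Big(\sigma-\frac{h^2}2-m\Big)y,\qquad hy'=h'y,\qquad
\kappa_ay'=\Big(\psi_a+\frac12h^2\omega_a\Big)y,\label{eq:L1}\\
&d_a\,(R_a[y])'-d_a'R_a[y]+\omega_ad_a\Big(R_a[y]+\frac12d_ay\Big)=0,\label{eq:L2}\\
&\sum_am_aR_a[y]\prod_{b\neq a}d_b=\frac32\,y\prod_bd_b .\label{eq:L3}
\end{align}
Indeed, \eqref{eq:L2} is the equation for $\lambda_a'$ multiplied by $d_a^2$, and \eqref{eq:L3} comes from the definition of $h$. We give $\omega_a$, $h$ weight one, $q_a$, $\kappa_a$, $\sigma$ weight two and $\psi_a$ weight three, and let differentiation raise the weight by one. After multiplication by the power of $\eps$ given by its highest weight, each of \eqref{eq:L1}--\eqref{eq:L3} takes the form $\sum_jC_j\delta^jy=0$, with $C_j\in\cR$.

\smallskip
\emph{Step 2: degeneration.}
Consider triples $(\cA,f,g)$ of the following kind. First, $\cA$ is a graded differential domain, with a finite graded homomorphism $\cR\to\cA$ commuting with $\delta$. Next, $f\in\cA$ is homogeneous and non-zero, and $g\in\cA_1$. Finally,
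\begin{equation}\label{eq:twist}
\sum_jC_j(\delta+g)^jf=0
\end{equation}
for each of the equations \eqref{eq:L1}--\eqref{eq:L3}. An example is $(\cR,\eps h,0)$.

Let $Z$ be a Darboux element with cofactor $z$, and apply Lemma \ref{lem:cut}. As $(\delta+g)(Z^cf_1)=Z^c(\delta+g+cz)f_1$, we obtain a new triple. In case a) it is $(\bar\cA,1,g+cz)$. In case b) it is $(\bar\cA/\mathfrak p,f_1,g+cz)$, and the dimension drops by one but remains positive, because $\deg f_1>0$.

We first do this with $(\cR,\eps h,0)$ and $Z=\eps$. Since $h$ is not constant, case b) occurs. We get a triple with
$$
\eps=0,\qquad g=0,\qquad 0<\deg f\leq1 .
$$
From now on we write $\omega_a$, $q_a$, $h$, \dots\ for the images of $\eps\omega_a$, $\eps^2q_a$, $\eps h$, \dots\ in the algebra at hand. All terms of lower weight disappear from the equations. Note that the image of $h$ may be zero; this is the reason for carrying $f$ along.

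In any such algebra $\cA$ of positive dimension we choose a Darboux element as follows. Let
$$
I=\{a:q_a\neq0\},\qquad J=\{a:q_a=0,\ \omega_a\neq0\}.
$$
For $a\notin I$ we have
$$
\delta\psi_a=-(\omega_a+\Omega)\psi_a,\quad
\delta\kappa_a=\psi_a-\omega_a\kappa_a,\quad
\delta\omega_a=-(\omega_a+\Omega)\omega_a-\kappa_a .
$$
For $a\in J$, let $Y_a$ be the first non-zero element in the list $\psi_a,\kappa_a,\omega_a$. It is a Darboux element, with cofactor $-(\omega_a+s_a\Omega)$, where $s_a\in\{0,1\}$. If $I\cup J$ were empty, all the generators of $\cR_0$ would vanish in $\cA$, which is impossible in positive dimension. Thus, with $\ell=m^3$,
$$
Z=\prod_{a\in I}q_a^{\ell m_a}\prod_{a\in J}Y_a
$$
is a Darboux element, and its cofactor is
\begin{equation}\label{eq:cof}
z=-2\ell\sum_{a\in I}m_a\omega_a-\sum_{a\in J}(\omega_a+s_a\Omega).
\end{equation}

We apply Lemma \ref{lem:cut} repeatedly with this choice, obtaining elements $Z_1,Z_2,\dots$ with cofactors $z_1,z_2,\dots$. The dimension drops whenever case b) occurs, so after finitely many steps case a) occurs. At that point the whole degree of $f$ has been used up, and we have
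\begin{equation}\label{eq:g}
f=1,\qquad g=\sum_k\beta_k\frac{z_k}{\deg Z_k},\qquad
\beta_k\geq0,\qquad 0<\sum_k\beta_k\leq1 .
\end{equation}
As long as the dimension is larger than one, we now pass to the quotient by a minimal prime over the Darboux element $Z$ of the current algebra. This preserves \eqref{eq:twist} and \eqref{eq:g}. We end with a triple $(\cA,1,g)$ satisfying \eqref{eq:g}, with $\dim\cA=1$.

\smallskip
\emph{Step 3: the self-similar solution.}
In dimension one, homogeneous elements of the same degree are proportional. After adjoining a root of a Darboux element, we may assume that there is a non-zero $T$ of degree one. Rescaling $T$, we have $\delta T=-eT^2$ with $e\in\{0,1\}$. Write
\begin{gather*}
\omega_a=p_aT,\qquad q_a=Q_aT^2,\qquad \kappa_a=k_aT^2,\\
\Omega=wT,\qquad h=h_0T,\qquad \sigma=\sigma_0T^2,\qquad g=\theta T .
\end{gather*}
The complex numbers $p_a$, $Q_a$ are not all zero. From \eqref{eq:o1}, \eqref{eq:o2}, \eqref{eq:kappa}, and from \eqref{eq:twist} for the equations \eqref{eq:L1}, we get
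\begin{gather}
Q_a(p_a-e)=0,\qquad p_a(p_a+w-e)=Q_a-k_a,\label{eq:n1}\\
h_0(\theta+e)=0,\qquad k_a(\theta+2e-p_a)=\tfrac12h_0^2p_a,\label{eq:n2}\\
\sigma_0=\theta(\theta+w-e)+\tfrac12h_0^2 .\label{eq:n3}
\end{gather}
Multiplying \eqref{eq:o3} and the definition of $h$ by $h$, we also get
\begin{equation}\label{eq:n4}
(\sigma_0-Q_a)k_a=\tfrac12h_0^2(Q_a+3\theta p_a),\qquad \sum m_ak_a=\tfrac32h_0^2 .
\end{equation}

We claim that $h_0=0$. Suppose not, so that $\theta=-e$.

Let first $e=0$. Then $\sigma_0=h_0^2/2$. If $Q_a\neq0$, then $p_a=0$ and $k_a=Q_a$, and \eqref{eq:n4} gives $Q_a^2=0$. So all the $Q_a$ vanish. The first equation of \eqref{eq:n4} then shows that all the $k_a$ vanish, which contradicts the second.

Let now $e=1$. Then $k_a(1-p_a)=\frac12h_0^2p_a$. Hence $p_a\neq1$ and $Q_a=0$ for all $a$, and $k_a\neq0$ exactly when $p_a\neq0$. For such $a$, \eqref{eq:n4} gives $\sigma_0=-3(1-p_a)$. So the non-zero $p_a$ have a common value $p$; let $\nu\geq1$ be the sum of their multiplicities. The second equation of \eqref{eq:n4} gives
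$$
w=\nu p=3(1-p)=\frac{3\nu}{\nu+3}\in(0,3),\qquad \sigma_0=-w .
$$
Now \eqref{eq:n1} yields $h_0^2=-4w^2/9$, while \eqref{eq:n3} yields $h_0^2=-4$. This contradiction proves the claim.

Next, if $k_a\neq0$, then $p_a=\theta+2e$ by \eqref{eq:n2} and $Q_a=\sigma_0$ by \eqref{eq:n4}. By \eqref{eq:n1}, all the non-zero $k_a$ are then equal. Since $\sum m_ak_a=0$, all the $k_a$ vanish.

If $e=0$, then \eqref{eq:n1} gives $Q_a=0$ and $p_a\in\{0,-w\}$. As $w=\sum m_ap_a$, this forces all the $p_a$ to vanish too. Therefore $e=1$, and for each $a$ one of the following holds:
$$
p_a=1,\ Q_a=w\neq0;\qquad p_a=1-w\neq0,\ Q_a=0;\qquad p_a=Q_a=0 .
$$
Let $\nu_0$ and $\nu_1$ be the sums of the multiplicities of the indices of the first and of the second kind. Then
\begin{equation}\label{eq:w}
w=\frac{\nu_0+\nu_1}{1+\nu_1}>0,\qquad \sigma_0=\theta(\theta+w-1).
\end{equation}
By \eqref{eq:cof} and \eqref{eq:g}, we have $\theta=-\sum\beta_kE_k$, where
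$$
E_k=\frac1{\deg Z_k}\Big(2\ell\sum_{a\in I_k}m_ap_a+\sum_{a\in J_k}(p_a+s_{a,k}w)\Big),
$$
and $I_k$, $J_k$, $s_{a,k}$ are the data which define $Z_k$. An element which vanishes at some stage of Step 2 vanishes at all later stages. Hence, for every $k$, the indices of the first kind lie in $I_k$, and those of the second kind lie in $I_k\cup J_k$.

\smallskip
\emph{Step 4: the contradiction.}
It remains to use \eqref{eq:L2} and \eqref{eq:L3}. We have $(\delta+g)T^j=(\theta-j)T^{j+1}$. Thus, with
$$
D_a=\sigma_0-Q_a,\qquad \rho_a=Q_a+3\theta p_a,
$$
these equations become
\begin{gather}
D_a\big((\theta+p_a)\rho_a+p_aD_a\big)=0,\label{eq:f1}\\
\sum_am_a\rho_a\prod_{b\neq a}D_b=3\prod_bD_b .\label{eq:f2}
\end{gather}

Suppose first that $\nu_0=0$. Then $0<w<1$, all the $p_a$ are non-negative, and one of them is positive. So all the $E_k$ are positive and $\theta<0$. By \eqref{eq:w}, $\sigma_0>0$. But every $D_a$ equals $\sigma_0$, so \eqref{eq:f2} gives $\sigma_0=\theta w<0$, a contradiction.

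Suppose now that $\nu_0\geq1$. Then $1\leq w<m$, and $p_a<0$ for the indices of the second kind. Hence
$$
1\leq w\leq\sum_{a\in I_k}m_ap_a\leq\sum_{a\in I_k}m_a,\qquad
\Big|\sum_{a\in J_k}(p_a+s_{a,k}w)\Big|<m^2 .
$$
As $\deg Z_k\geq2\ell\sum_{a\in I_k}m_a$ and $\ell=m^3$, we obtain $0<E_k<1+\frac1{2m}$, and so
\begin{equation}\label{eq:range}
-1-\frac1{2m}<\theta<0 .
\end{equation}
For an index of the first kind, \eqref{eq:f1} reads
$$
2\theta(\theta-1)(\theta+w)(2\theta+w+1)=0 .
$$
Thus $\theta=-w$ or $\theta=-(w+1)/2$. If $\nu_0\geq2$, then $w-1=(\nu_0-1)/(1+\nu_1)>1/m$, and both values contradict \eqref{eq:range}.

We are left with $\nu_0=1$, $w=1$, $\theta=-1$ and $\sigma_0=1$. There is exactly one index $a$ of the first kind. It has $m_a=1$, $D_a=0$ and $\rho_a=-2$, while $D_b=1$ for $b\neq a$. Equation \eqref{eq:f2} becomes $-2=0$. This contradiction completes the proof.
\end{proof}

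\begin{remark}
For a hypersurface with two principal curvatures one has $r=1$ and $q=(m-1)(1+\omega^2+\lambda^2)$. In this case Theorem \ref{th:ode} gives the spherical case of \cite[Theorem 4.1]{BMO1}, which was proved there by direct elimination.
\end{remark}

\section{Rigidity results for biharmonic PNMC submanifolds in spheres}

We return to the setting of Section \ref{sec:level}. Fix a value of $t$ outside the countable set of Proposition \ref{prop:iso}, and let $S$ be the shape operator of $\xi_t$. It is a Codazzi tensor on $L$ with constant eigenvalues.

\begin{proposition}\label{prop:notpar}
The tensor $S$ is not parallel on any open subset of $L$.
\end{proposition}

\begin{proof}
Suppose that $S$ is parallel near $p$, and work along $\gamma_p$. Divide the indices $2,\dots,m$ into classes, $i$ and $j$ being in the same class when $x_i=x_j$. The classes correspond to the eigenspaces of $S$.

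The second fundamental form of $L$ in $\R^{n+1}$ takes the value $-v_i$ on $(e_i,e_i)$. It vanishes on $(e_i,e_j)$ if $i$ and $j$ are in different classes, for then $e_i$ and $e_j$ lie in different eigenspaces of $A$. By the Gauss equation, $\langle v_i,v_j\rangle$ is then the sectional curvature of $L$ on $e_i\wedge e_j$. This is zero, because the eigendistributions of $S$ are parallel.

Let $C$ be a class, and write $x$, $\omega$ for the common functions $x_i$, $\omega_i$, $i\in C$. Pairing \eqref{eq:V1} and \eqref{eq:V2} with $v_i/x$, we obtain, for $i\in C$,
\begin{align}
\omega'+\omega^2+\Omega\omega+m&=\frac1{x^2}\sum_{j\in C}\langle v_i,v_j\rangle-h\lambda_i,\label{eq:c1}\\
\frac1{x^2}\sum_{j\in C}\mu_j\langle v_i,v_j\rangle&=\sigma\lambda_i-\frac32\omega h'+\frac{m+2}2h.\label{eq:c2}
\end{align}

We claim that $\lambda_i$ is the same for all $i\in C$. Suppose that $\lambda_i\neq\lambda_k$ for some $i,k\in C$. By \eqref{eq:system}, $(\lambda_i-\lambda_k)x$ is a non-zero constant. Subtracting the equations \eqref{eq:c1} for $i$ and $k$, we see that $hx$ is constant. Then $\omega=-h'/h$, and $(\lambda_j/h)'=h'/(2h)$ for $j\in C$.

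Let $\mathcal P$ be the space of functions $h^2P(\log h)$, with $P$ a polynomial. The right-hand side of \eqref{eq:c1} belongs to $\mathcal P$. The difference of the equations \eqref{eq:c2} for $i$ and $k$ shows that $\sigma\in\mathcal P$. Equation \eqref{eq:V3} now reads
$$
-\omega'+\omega^2-\Omega\omega+m=\sigma-\frac{h^2}2\in\mathcal P .
$$
Adding it to \eqref{eq:c1}, we get $\omega^2+m\in\mathcal P$. On the other hand, \eqref{eq:c2} divided by $h$ gives $3\omega^2+m+2\in\mathcal P$. Therefore $m-1\in\mathcal P$. This is impossible, as $m\geq2$ and $h$ is not constant, and the claim is proved.

By \eqref{eq:c1}, the function $q=x^{-2}\sum_{j\in C}\langle v_i,v_j\rangle$ is now independent of $i\in C$, and it satisfies $q'=-2\omega q$. Number the classes by $a=1,\dots,r$, and let $m_a$ be their cardinalities. Then \eqref{eq:system}, \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:V3} give the system \eqref{eq:o1}--\eqref{eq:o4}. By Theorem \ref{th:ode}, $h$ is constant, a contradiction.
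\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $M^m$ be a biharmonic PNMC submanifold of $\s^n$. Then either $M$ has parallel mean curvature vector field, or the following holds. Every non-empty open set on which $\grad|H|\neq0$ contains an open piece of a level set of $|H|$ which has, as an irreducible extrinsic factor in $\R^{n+1}$, an open part of
\begin{itemize}
\item[a)] an isoparametric hypersurface of a sphere with at least three distinct principal curvatures, or
\item[b)] an orbit, of rank at least two, of an $s$-representation.
\end{itemize}
\end{theorem}

\begin{proof}
If $|H|$ is constant, then $H$ is parallel. Otherwise, inside the given open set we choose $L$ as in Section \ref{sec:level}. Among the decompositions of open subsets of $L$ as extrinsic products of submanifolds of positive dimension, take one, $L_1\times\dots\times L_s$, with the largest number of factors. Each factor is locally irreducible and lies in a sphere. We regard it as a full submanifold of its affine span.

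The operator $d\xi_t=-S$ preserves each $TL_k$. Hence the component of $\xi_t$ in the direction space of the affine span of $L_k$ depends only on the point of $L_k$. It is a parallel isoparametric normal field on $L_k$, with shape operator $S|_{TL_k}$. If all these operators were multiples of the identity, $S$ would be parallel, against Proposition \ref{prop:notpar}. So Theorem \ref{th:rank} applies to one of the factors. Finally, an isoparametric hypersurface with fewer than three principal curvatures is umbilical or reducible.
\end{proof}

Recall that a submanifold is \emph{holonomic} if it has local orthogonal coordinates in which its second fundamental form is diagonal. If the normal bundle is flat, the \emph{principal normals} are the distinct vectors $B(X,X)$, where $X$ is a common unit eigenvector of the shape operators.

\begin{corollary}\label{cor:classes}
Let $M^m$ be a biharmonic PNMC submanifold of $\s^n$. Each of the following conditions implies that $M$ has constant mean curvature.
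\begin{itemize}
\item[a)] Wherever the eigenvalues of $A_H$ have locally constant multiplicities, the sum of any two of its eigendistributions is integrable.
\item[b)] $M$ is holonomic.
\item[c)] $M$ is multi-rotational, that is, it is parametrized by
$$
\big(\alpha(t),\,r_1(t)\phi_1,\dots,r_s(t)\phi_s\big),
$$
where $(\alpha,r_1,\dots,r_s)$ is a regular spherical curve with $r_k>0$, and the $\phi_k$ are minimal immersions into unit spheres (for instance identity maps).
\item[d)] $M$ has flat normal bundle, and at no point are three of its principal normals collinear.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $|H|$ is not constant, and let $L$ and $S$ be as above. Take a local orthonormal frame $\{e_i\}$ of $L$ made of eigenvectors of $A$, so that $Se_i=\varsigma_ie_i$ with constant $\varsigma_i$. The expression
$$
S_{ijk}=\langle(\nabla^L_{e_i}S)e_j,e_k\rangle=(\varsigma_j-\varsigma_k)\langle\nabla_{e_i}e_j,e_k\rangle
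$$
is totally symmetric. By Proposition \ref{prop:notpar}, $S_{ijk}\neq0$ at some point, for some $i,j,k$. Then $\varsigma_i,\varsigma_j,\varsigma_k$ are distinct, so $e_i,e_j,e_k$ lie in three different eigenspaces of $A$. Moreover,
$$
\langle[e_i,e_j],e_k\rangle=\frac{(\varsigma_i-\varsigma_j)S_{ijk}}{(\varsigma_j-\varsigma_k)(\varsigma_i-\varsigma_k)}\neq0 .
$$
This contradicts a).

Condition b) implies a), since the eigendistributions of $A_H$ are then spanned by coordinate fields. In case c), $\partial_t$ is an eigenvector of $A_H$, and $A_H$ is a scalar on the tangent space of each factor, so a) holds again.

In case d) we may shrink the open set and choose the $e_i$ as common eigenvectors of all the shape operators. Put $N_i=B(e_i,e_i)$. The principal normals $N_i,N_j,N_k$ are distinct, and the Codazzi equation gives
$$
\langle\nabla_{e_i}e_j,e_k\rangle(N_j-N_k)=\langle\nabla_{e_j}e_i,e_k\rangle(N_i-N_k).
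$$
Both coefficients are non-zero, so the three principal normals are collinear, a contradiction.
\end{proof}

\begin{remark}
For the factors which appear in Theorem \ref{th:main}, the vectors $v_i$ from different classes are not all orthogonal. Equation \eqref{eq:V2} then couples the classes and no longer splits into the equations \eqref{eq:o3}. This is the point at which our proof stops.
\end{remark}

The BMO Conjecture for PNMC submanifolds is thus reduced to the following

\subsubsection*{\textbf{Problem:}} \emph{Show that the factors a) and b) of Theorem \ref{th:main} cannot occur.}

\end{document}
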